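\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\bv}{\bm{v}}
\newcommand{\abg}{a_{bg}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eqn}[1]{eqn.~(\ref{#1})}
\newcommand{\head}[1]{\medskip\noindent{\sc #1:}}
\newcommand{\stmt}[1]{\smallskip\noindent{\bf #1.}}

\begin{document}

\title{Stability and Condensation of Rashbons at a Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove many body results for spin-$1/2$ fermions at a Feshbach resonance in a
uniform non-Abelian gauge field, starting from the renormalized two channel
theory. For every spin orbit coupling, spin potential and resonance width, an
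exact sum of squares bounds the energy per particle from below, uniformly in the
particle number, the volume and the ultraviolet cutoff. When there is a two body
bound state and the spin potential is zero or weak, the sharp bound is half the
two body energy, and the excess energy controls the gradient of the pair field.
It follows that the ground state of $N$ fermions in a box of side $L$ is a
condensate of the bound state, with a depleted fraction of order at most $N/L$.
The condensate forms at the minimum of the two body dispersion, which lies at
nonzero momentum in a spherical gauge field with a weak Zeeman field. The
estimates hold from narrow to infinitely broad resonances, and they establish
the rashbon condensate at large spin orbit coupling.
\end{abstract}

\maketitle

Synthetic gauge fields change the way cold fermions pair. Spin orbit coupling of
high symmetry binds two fermions at any scattering length~\cite{VS2011}, and the
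bound state at resonance is called the rashbon~\cite{Rashbon,HeHuang}. Mean field
theory predicts that a strong coupling turns the Fermi gas into a Bose condensate
of rashbons~\cite{VZS}. A Zeeman field can move the bound state to a finite
momentum~\cite{Dong}, and mean field theory then gives a Fulde--Ferrell
superfluid~\cite{DongFF}.

The attraction in such a gas is tuned by a Feshbach resonance.
Shenoy~\cite{Shenoy} constructed a two channel field theory of the resonance in a
generic uniform gauge field and renormalized it in the two body sector. He found
that the Feshbach field depends on the momentum of the pair, and that two bound
states can coexist. He left open what these features do to the many body system,
and in particular whether the second bound state obstructs condensation. Other
many body studies of spin orbit coupled fermions use mean field theory, with two
channels~\cite{Cui,TwoChannel}, fluctuation expansions~\cite{Fluct}, or quantum
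Monte Carlo in two dimensions~\cite{QMC}.

The rigorous results known to us have no gauge field. Moser and
Seiringer~\cite{MS} proved stability of $N+1$ and $2+2$ fermions with zero range
interactions. Goto~\cite{Goto} has recently proved it for all particle numbers in
the single channel model, with the dimer energy as the sharp bound per pair at
equal populations. That proof uses spin reflection positivity~\cite{Lieb}, which
needs separately conserved spin species and so does not apply here. Condensation
of bound pairs has been derived within the BCS and Bogoliubov--Hartree--Fock
approximations~\cite{HS}.

In this paper we work with the full Hamiltonian of Ref.~\cite{Shenoy} at
arbitrary particle number. We show that the two body counterterms make it stable
in every uniform gauge field (Theorem 1). We then show that no cluster is bound
more strongly per particle than the two body bound state, and that the pair field
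is stiff (Theorem 2). This holds even when a weak spin potential breaks time
reversal. Finally we prove that the dilute ground state is a condensate
(Theorem 3), and apply the result to the spherical gauge field.

\head{Field theory}
Set $\hbar$ and the atomic mass to one. The fermion spinor $\psi$ and the closed
channel boson (CCB) $b$ live in a cube of volume $\Omega=L^3$, with $L\ge2\pi$.
The one particle Hamiltonian is
\begin{equation}
h(k)=\frac{k^2}{2}+\frac{k^4}{2\Lambda^2}-(\blam k+\bv)\cdot\bm\tau .
\end{equation}
Here $\blam$ is any real $3\times3$ matrix, $\bv$ is a constant spin potential,
and $\bm\tau$ are the Pauli matrices. The quartic term is our ultraviolet
regulator; it keeps the interaction local. The Hamiltonian is
\begin{equation}\label{H}
H=\int dx\Big[\psi^\dagger h\psi+b^\dagger\big(\delta-\tfrac14\nabla^2\big)b
-\frac1g\Delta^\dagger\Delta\Big],\qquad
\Delta=g\big(P+\sqrt r\,b\big),\qquad P=\psi_\dn\psi_\up .
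\end{equation}
In terms of the magnetic field $B$, the Feshbach field $B_\infty$, the width $W$
and the background scattering length $\abg$,
\begin{equation}
\delta=B-B_\infty-W,\qquad r=\frac{W}{4\pi\abg}>0,\qquad
\frac1g=\frac{\Lambda}{4\pi}-\frac1{4\pi\abg}>0 .
\end{equation}
Expanding $\Delta^\dagger\Delta$ gives the theory of Ref.~\cite{Shenoy}, with
contact coupling $-g$, hyperfine coupling of magnitude $g\sqrt r$ and bare CCB
energy $\delta-gr$. Omitting $b$ (formally $r=0$, $\delta=\infty$) gives the single
channel model, which we include. The conserved number is $N=N_f+2N_b$. At finite
$\Lambda$, $H$ is a closed quadratic form in each $N$ sector. We compute on finite
superpositions of plane wave states, and the resulting inequalities extend to the
form domain by continuity.

We choose boundary conditions that admit a given pair momentum $q_0$. Fermions
have momenta $q_0/2+k$ and bosons have momenta $q_0+q$, with
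$k,q\in(2\pi/L)\mathbb Z^3$. The phases $e^{iq_0\cdot x/2}$ and $e^{iq_0\cdot x}$
are removed from the fields, which are then periodic. We write
$\int_k=\Omega^{-1}\sum_k$ and $X_q=\Omega^{-1/2}\int dx\,e^{-iq\cdot x}X(x)$.

A $2\times2$ matrix function $m(k)$ acts on spinor fields by
$(m\psi)(x)=\int_{\mathbb R^3}da\,\check m(a)\psi(x-a)$. Its time reverse is
$\bar m(k)=\tau_y\,m(-k)^*\,\tau_y$. The spinor
$\chi=(\psi_\dn^\dagger,-\psi_\up^\dagger)^T$ obeys
$(m\chi)_\up=(\bar m\psi)_\dn^\dagger$ and
$(m\chi)_\dn=-(\bar m\psi)_\up^\dagger$. At equal positions the anticommutation
relations give
\begin{equation}\label{CAR}
\sum_\sigma(m\chi)_\sigma^\dagger(m'\chi)_\sigma
=\int_k\tr m^\dagger m'-\sum_\sigma(\bar m'\psi)^\dagger_\sigma(\bar m\psi)_\sigma .
\end{equation}
We call the two terms on the right the contraction and the exchange term. We use
the norms $\|m\|_*=\int da\,(1+|a|)|\check m(a)|$ and
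$\|m\|_{(j)}=\|(1+|a|)^j\check m\|_{L^2}$. Both $\|m\|_*$ and the operator norm of
$(m\psi)_\sigma(x)$ are bounded by a constant times $\|m\|_{(3)}$.

\head{Two body problem}
For $E<\min(\delta,2\min h)$ and $s>0$ define
\begin{equation}
\xi(k)=h\big(k+\tfrac{q_0}2\big)-\tfrac E2,\quad w=\frac1{2\xi},\quad
u_s=we^{-sw},\quad p=\frac12\int_k\tr w,\quad
D_q=\delta+\frac{(q_0+q)^2}4-E .
\end{equation}
The pair amplitude $\varphi(k,q)$ is the solution of
$\xi(k)\varphi+\varphi\,\bar\xi(k-q)=1$. We omit the argument $q$ when it is zero;
then $\bar\varphi^\dagger=\varphi$, which expresses antisymmetry. Let
\begin{equation}\label{J}
J(q,E)=\frac1g-\frac r{D_q}-\frac12\int_k\tr\varphi(k,q).
\end{equation}
For $L=\infty$ this depends on $q_0$ and $q$ only through their sum. At $q=0$,
$\frac12\tr\varphi$ differs from $(k^2+k^4/\Lambda^2)^{-1}$ by $O(k^{-4})$,
uniformly in $\Lambda$, and the latter function has integral $\Lambda/4\pi$. The
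same bound holds for derivatives in $q_0$, $\bv$ and $E$. Hence $J$ and its
derivatives converge as $\Lambda\to\infty$. The limit is $-1/\mathbb T$, where
$\mathbb T$ is the renormalized $T$-matrix of Ref.~\cite{Shenoy}.

If $J(0,E)=0$, substitution in \eqn{H} shows that $A^\dagger|0\rangle$ is an
eigenstate of energy $E$, where
\begin{equation}\label{A}
A=\int dx\Big[\frac12\sum_\sigma(\varphi\chi)_\sigma^\dagger\psi_\sigma+\beta b\Big],
\qquad \beta=\frac{\sqrt r}{D_0},\qquad \Delta(x)A^\dagger|0\rangle=|0\rangle .
\end{equation}
Put $I_j=\frac12\int_k\tr(\varphi^\dagger\varphi)^{j/2}$ and $M=I_2+\beta^2$. The
state has squared norm $\Omega M$ and closed channel fraction $Z=\beta^2/M$, and
$\partial_EJ=-M$.

We need a second form of $J$. Define
\begin{equation}
\zeta_s(k,q)=e^{-sw(k)}\varphi(k,q)-\bar u_s(k-q).
\end{equation}
We have $\int_0^\infty ds\,e^{-2sw}=\xi$. The matrix
$X=\int_0^\infty ds\,e^{-sw(k)}e^{-s\bar w(k-q)}$ solves $wX+X\bar w=1$, so
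$X=2\xi\varphi\bar\xi$. Therefore
\begin{equation}\label{orth}
\int_0^\infty ds\,e^{-sw(k)}\zeta_s(k,q)=0,
\end{equation}
and $\int ds\tr\zeta_s^\dagger\zeta_s=\tr[\frac12\bar w(k-q)-\varphi^\dagger\xi\varphi]$.
Exchanging the two particles, $k\to q-k$, gives
$\int_k\tr\varphi^\dagger\xi\varphi=\int_k\tr\varphi^\dagger\varphi\bar\xi
=\frac12\int_k\tr\varphi$. Thus, for $q=0$ in the box and for all $q$ when
$L=\infty$,
\begin{equation}\label{J2}
J(q,E)=\frac1g-p-\frac r{D_q}+\int_0^\infty ds\int_k\tr\zeta_s^\dagger\zeta_s(k,q).
\end{equation}
When $\bv=q_0=0$ we have $\bar\xi=\xi$, $\varphi(k)=w(k)$ and $\zeta_s(k)=0$.

Except in Theorem 1, we assume that there is a bound state. Precisely, at the
{\em reference point} $\bv=q_0=0$, $L=\Lambda=\infty$, the function $J(0,E)$ has a
zero $E^0<\min(\delta,2\min h)$. This zero is unique because $\partial_EJ<0$.

Constants $c,C>0$ may change from line to line. They depend only on the reference
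values of $\blam$, $E^0$, $\beta$ and $1/D_0$, and they are uniform on compact
sets of these values. The cases $\beta=0$ and $1/D_0=0$ are allowed, because the
CCB enters the estimates only through $\beta$, $1/D_q$ and
$r/D_0-r/D_q=\beta^2y/(1+y/D_0)$, with $y=D_q-D_0$.

Let $\epsilon=|\bv|+|q_0|$ be small, $E$ be near $E^0$, and put
$\omega=(1+k^2+k^4/\Lambda^2)^{-1}$ and $\langle k\rangle=1+|k|$. The eigenvalues
of $\xi$ and $\bar\xi$ are comparable to $1/\omega$, and
$|\xi-\bar\xi|\le C\epsilon/(\langle k\rangle\omega)$. From
$\xi(\varphi-\bar w)+(\varphi-\bar w)\bar\xi=(\bar\xi-\xi)\bar w$ and Duhamel's
formula for $e^{-sw}-e^{-s\bar w}$ we obtain
\begin{equation}\label{symb}
|w|,|\varphi|\le C\omega,\qquad |u_s|\le C\omega e^{-cs\omega},\qquad
|\zeta_s|\le C\epsilon\langle k\rangle^{-1}\omega e^{-cs\omega}.
\end{equation}
These bounds persist for complex momenta within a distance $c\langle k\rangle$ of
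$k$. By Cauchy's estimate, each derivative gains a factor $\langle k\rangle^{-1}$.
A function with $|\partial^jm|\le\langle k\rangle^{-1/2-j}$ for $j\le5$ has
$\|m\|_*\le C$, as one sees by summing over dyadic shells in $k$. Since
$\omega e^{-cs\omega}\le C\langle k\rangle^{-1/2}(1+s)^{-3/4}$, for each fixed $j$
\begin{equation}\label{norms}
\|w\|_*+\|\varphi\|_{(j)}\le C,\qquad \|u_s\|_*\le C(1+s)^{-3/4},\qquad
\int_0^\infty ds\,\|\zeta_s\|_{(j)}^2\le C\epsilon^2 .
\end{equation}
By Poisson summation, the momentum sums in $J$ and its derivatives differ from
integrals by $O(L^{-4})$.

At the reference point, \eqn{J2} shows that $J$ is stationary at $q=0$. Its
Hessian is positive definite. Otherwise $\partial_q\zeta_s$ would vanish
identically along some direction $e$. But the coefficient of $s$ in
$\tr(e^{sw}\,e\cdot\partial_q\zeta_s)$ is $-\frac12e\cdot\partial_k\tr w^2$, and
$\tr w^2$ cannot be constant along $e$, since it is positive and decays.

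For small $\bv$, large $\Lambda$ and $L=\infty$, the implicit function theorem now
gives $q_0=O(|\bv|)$ and $E$ with $J(0,E)=0$ and $\nabla_qJ(0,E)=0$. This is the
minimum of the bound state dispersion. We use this $q_0$ in the box, and denote by
$E_2$ the zero of $J(0,E)$ there. It differs from its infinite volume value by
$O(L^{-4})$.

\head{Many body problem}
Fix a normalized state $\Psi$. For operator fields $X$ and $Y$ write
$\langle X,Y\rangle=\int dx\,\langle X(x)\Psi,Y(x)\Psi\rangle$, summed over spin
and integrated over $s>0$ when these labels are present. Put
$\|X\|^2=\langle X,X\rangle$. For Fourier components $\|X_q\|$ means
$\|X_q\Psi\|$, and similarly for inner products. Consider
\begin{equation}
Q_s=e^{-sw}\psi-(\bar u_s\chi)\Delta,\qquad T_s=(u_s\psi)\Delta .
\end{equation}
Squares of this type, for a single pair operator, were used by
Christiansen~\cite{Chr} to bound two body density matrices. The integral over $s$
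is what lets us reproduce the local interaction, since
\begin{equation}
\sum_\sigma(\bar u_s\chi)_\sigma^\dagger(e^{-sw}\psi)_\sigma
=-\frac{\partial}{\partial s}\Big[(e^{-sw}\psi)_\dn(e^{-sw}\psi)_\up\Big]
\end{equation}
integrates to $P$. Also $\int ds\,u_s^2=w/2$, and the exchange term of \eqn{CAR}
in $\|Q\|^2$ is exactly $-\|T\|^2$. Hence
\begin{equation}
\|Q\|^2+\|T\|^2=\langle\psi,\xi\psi\rangle-2\re\langle P,\Delta\rangle+p\|\Delta\|^2 .
\end{equation}
Insert $P=\Delta/g-\sqrt r\,b$ and complete the square in $b$. The result is
\begin{gather}
\Big\langle H-\frac E2N\Big\rangle=\|Q\|^2+\|T\|^2+\cB
+\sum_q\Big(\frac1g-p-\frac r{D_q}\Big)\|\Delta_q\|^2,\label{SOS}\\
\cB=\sum_qD_q\Big\|b_q-\frac{\sqrt r}{D_q}\Delta_q\Big\|^2 .\nonumber
\end{gather}
This identity is exact for all $\blam$, $\bv$ and $N$.

\stmt{Theorem 1} {\em Let $\blam$ and $\bv$ be arbitrary and $q_0=0$. Let $E_*$ be
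the zero of $1/g-p-r/(\delta-E)$ below $\min(\delta,2\min h)$. Then
$H\ge E_*N/2$ for all $N$, and $E_*$ stays bounded as $L,\Lambda\to\infty$. If
$\bv=0$, then $E_*$ is the two body ground state energy.}

\smallskip
In the box this function of $E$ decreases from $1/g$ to $-\infty$, so $E_*$
exists. Since $D_q\ge D_0$, every term of \eqn{SOS} is nonnegative at $E=E_*$. As
$L,\Lambda\to\infty$ the function tends to a limit that grows like
$\sqrt{-E}/4\pi$ for $E\to-\infty$, which bounds $E_*$. For $\bv=0$ the function
equals $J(0,E)$, so \eqn{A} attains the bound. This proves the theorem.

With a spin potential, \eqn{J2} shows that the last term of \eqn{SOS} has a
negative coefficient at $q=0$ when $E=E_2$, unless $\zeta=0$. The sharp bound
therefore needs more work, and so does condensation. Both rest on the next result.

\stmt{Theorem 2} {\em Assume a bound state at the reference point. There are
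$c,v_0,L_0,\Lambda_0>0$ such that, for $|\bv|\le v_0$, $L\ge L_0$,
$\Lambda\ge\Lambda_0$ and every $N$,}
\begin{equation}\label{stiff}
H-\frac{E_2}2N\ \ge\ c\sum_q\min(q^2,1)\,\Delta_q^\dagger\Delta_q .
\end{equation}

Recall that $q$ is measured from $q_0$. In particular $E_2$ is the two body ground
state energy, and no state has less energy per particle. The proof occupies the
next two sections, where $E=E_2$.

\head{Stiffness of the pair field}
Replace $Q$ by a field that annihilates the bound state,
\begin{equation}
\tilde Q_s=Q_s-(\zeta_s\chi)\Delta=e^{-sw}\psi-(e^{-sw}\varphi\chi)\Delta,
\qquad \cS=\|\tilde Q\|^2+\|T\|^2 .
\end{equation}
Write $X\approx Y$ if $\|X-Y\|\le C\sqrt\cS$. This relation survives translation,
and multiplication from the left by uniformly bounded operators.

\stmt{Lemma} {\em There is a field $F(x)$, of operator norm at most a constant
$\Gamma$, such that for all $a$}
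\begin{align}
&F\approx\Delta,\label{La}\\
&\|F(\cdot+a)-F\|\le C(1+|a|)\sqrt\cS,\label{Lb}\\
&\psi\approx(\varphi\chi)\Delta,\label{Lc}\\
&\|\psi(\cdot+a)F\|\le C(1+|a|)\sqrt\cS .\label{Ld}
\end{align}

For a fixed $\theta\in L^2(0,\infty)$ let $G=\int ds\,\theta(s)e^{-sw}$.
Integrating $\tilde Q_s$ and $T_s$ against $\theta$ gives
\begin{equation}\label{rel}
G\psi\approx(G\varphi\chi)\Delta,\qquad (wG\psi)\Delta\approx0 .
\end{equation}
The choice $\theta=(1-ts)e^{-ts}$, $t>0$, gives $G_t=w/(t+w)^2$. This is
$O(k^{-2})$, so the components of $G_t\psi$ are bounded operators. The
anticommutators and squared norms that follow are momentum sums of functions that
are $O(k^{-4})$. They are therefore continuous in $a$, $\bv$, $1/L$ and
$1/\Lambda$ at the reference point.

{\em Proof of \eqn{La}.} Define
\begin{equation}
F=K_1^{-1}(wG_1\psi)_\dn(G_1\psi)_\up,\qquad
K_1=\{(wG_1\psi)_\dn,(G_1\varphi\chi)_\up\}.
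\end{equation}
At the reference point $K_1=\frac12\int_k\tr w^2G_1^2>0$, so $F$ is uniformly
bounded nearby. The two relations (\ref{rel}) give in turn
\begin{equation}
K_1F\approx(wG_1\psi)_\dn(G_1\varphi\chi)_\up\Delta
=K_1\Delta-(G_1\varphi\chi)_\up(wG_1\psi)_\dn\Delta\approx K_1\Delta .
\end{equation}
Being a product of two annihilation operators, $F(x)$ commutes with all
annihilation operators. For any fermion creation operator $c^\dagger$ it also
obeys the Pauli identity
\begin{equation}\label{Pauli}
F(x)\,c^\dagger F(x)=0 .
\end{equation}

{\em Proof of \eqn{Lb}.} Let $\alpha=G_t\psi$ and $\alpha'=G_t\varphi\chi$, so that
$\alpha\approx\alpha'F$. Each component of $\alpha'$ is a creation operator of norm
at most $\nu$, where $\nu^2=\int_k\tr(G_t\varphi)^\dagger G_t\varphi$. For $x'=x+a$
put
\begin{equation}
K(a)=\{\alpha_\dn(x'),\alpha'_\up(x)\}
=\int_ke^{ik\cdot a}(G_t\varphi\bar G_t)_{\dn\dn}
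=-\{\alpha_\up(x),\alpha'_\dn(x')\}.
\end{equation}
The last equality follows from $\bar\varphi^\dagger=\varphi$. We evaluate a pair
of annihilation operators in both orders:
\begin{align}
\alpha_\dn(x')\alpha_\up(x)&\approx K(a)F(x)-\alpha'_\up(x)\,\alpha_\dn(x')F(x),\\
\alpha_\up(x)\alpha_\dn(x')&\approx-K(a)F(x')-\alpha'_\dn(x')\,\alpha_\up(x)F(x').
\end{align}
The left sides add to zero. By \eqn{Pauli},
\begin{equation}
\alpha_\dn(x')F(x)=F(x)\alpha_\dn(x')\approx F(x)\alpha'_\dn(x')\,[F(x')-F(x)],
\end{equation}
and likewise for $\alpha_\up(x)F(x')$. Hence
\begin{equation}
\big(|K(a)|-2\nu^2\Gamma\big)\,\|F(\cdot+a)-F\|\le C_t\sqrt\cS .
\end{equation}
At the reference point $w\simeq k^{-2}$ for large $k$. As $t\to0$, therefore,
$K(0)=\frac12\int_k\tr w^3(t+w)^{-4}$ grows like $t^{-5/2}$, while
$\nu^2=\int_k\tr w^4(t+w)^{-4}$ grows only like $t^{-3/2}$. Fix $t$ so that
$K(0)>8\nu^2\Gamma$ there. By continuity, $|K(a)|\ge4\nu^2\Gamma$ near the
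reference point for $|a|$ below a fixed length. This proves \eqn{Lb} for small
$a$, and the triangle inequality extends it to all $a$. By \eqn{La} the same bound
holds for $\Delta$.

{\em Proof of \eqn{Lc}.} Take $\theta=e^{-s}$, so that $G=(1+w)^{-1}$, and apply the
bounded convolution $1+w$ to the first relation (\ref{rel}). This gives
\begin{equation}
\psi(x)\approx(\varphi\chi)(x)\Delta(x)
+\int da\,\check w(a)\,(G\varphi\chi)(x-a)\,[\Delta(x-a)-\Delta(x)] .
\end{equation}
The integral has norm at most $C\|w\|_*\sqrt\cS$.

{\em Proof of \eqn{Ld}.} By eqns.~(\ref{La}), (\ref{Lc}) and (\ref{Pauli}),
$F(x)\psi(x')\approx F(x)(\varphi\chi)(x')[F(x')-F(x)]$. Now use \eqn{Lb}. This
completes the proof of the lemma.

Two consequences will be used. Averaging \eqn{Lb} for $\Delta$ over $|a|\le1$ gives
\begin{equation}\label{grad}
\sum_q\min(q^2,1)\|\Delta_q\|^2\le C\cS .
\end{equation}
Integrating \eqn{Ld} against $\check m$, and then using \eqn{La}, gives
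\begin{equation}\label{three}
\|(m\psi)F(\cdot-a)\|\le C(1+|a|)\|m\|_*\sqrt\cS,\qquad
\|(m\psi)\Delta\|\le C\|m\|_{(3)}\sqrt\cS .
\end{equation}
For $\bv=0$ we have $\tilde Q=Q$, and Theorem 2 follows at once from
eqns.~(\ref{SOS}) and (\ref{grad}).

\head{Spin potentials}
For $\bv\ne0$ we must recover the negative term of \eqn{SOS} from $\|Q\|^2$. Fix an
even real Schwartz function $\rho$ whose transform $\hat\rho$ is supported in
$|q|\le1$ and equals one near $q=0$. Let $Y_s$ be the result of applying the
convolution $\zeta_s$ to the product $\chi\,(\rho*F)$. Equivalently,
\begin{equation}
Y_s(x)=\int dy\,(\zeta_{s,y}\chi)(x)F(x-y),\qquad
\check\zeta_{s,y}(a)=\check\zeta_s(a)\rho(y-a).
\end{equation}
We have $\int dy\,\zeta_{s,y}=\zeta_s$ and
$\|\zeta_{s,y}\|_{(3)}\le C(1+|y|)^{-6}\|\zeta_s\|_{(9)}$. Eqns.~(\ref{norms}),
(\ref{La}) and (\ref{Lb}) then give $\|Y-(\zeta\chi)\Delta\|\le C\epsilon\sqrt\cS$.
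Therefore
\begin{equation}\label{QY}
\|Q\|^2=\|Q-Y\|^2+2\re\langle Q,Y\rangle-\|Y\|^2
\ge\tfrac12\|\tilde Q\|^2-C\epsilon^2\cS+2\re\langle Q,Y\rangle-\|Y\|^2 .
\end{equation}

By \eqn{orth}, $\langle e^{-sw}\psi,Y\rangle=0$, so
$\langle Q,Y\rangle=-\langle(\bar u\chi)\Delta,Y\rangle$. Apply \eqn{CAR} to this
expression and to $\|Y\|^2$. By eqns.~(\ref{norms}) and (\ref{three}), the first
exchange term obeys
\begin{equation}
\int ds\,dy\,\big|\big\langle(\bar\zeta_{s,y}\psi)\Delta,(u_s\psi)F(\cdot-y)\big\rangle\big|
\le C\cS\int ds\,\|\zeta_s\|_{(9)}\|u_s\|_*\le C\epsilon\cS ,
\end{equation}
where the inner product is taken at fixed $s$. The exchange term in $\|Y\|^2$ is at
most $C\cS\int ds\,\|\zeta_s\|_{(9)}^2\le C\epsilon^2\cS$ in the same way. The
contractions involve the function
\begin{equation}
\eta(q)=-\int_0^\infty ds\int_k\tr\bar u_s(k-q)\zeta_s(k).
\end{equation}
By \eqn{orth}, $\eta(0)=\int ds\int_k\tr\zeta_s^\dagger\zeta_s=O(\epsilon^2)$. By
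\eqn{symb}, the first two derivatives of $\eta$ on $|q|\le1$ are at most
$C\epsilon\int_k\langle k\rangle^{-2}\omega\le C\epsilon$. We obtain
\begin{equation}
2\re\langle Q,Y\rangle-\|Y\|^2
=\sum_q\Big[2\hat\rho\,\re\big(\eta\,\langle\Delta_q,F_q\rangle\big)
-\hat\rho^2\eta(0)\|F_q\|^2\Big]+O(\epsilon\cS).
\end{equation}

Now write $F=\Delta+(F-\Delta)$. The term linear in $F-\Delta$ has the coefficient
$\hat\rho\eta-\hat\rho^2\eta(0)$, which is $O(\epsilon\min(|q|,1))$. By
eqns.~(\ref{La}) and (\ref{grad}), this term and the quadratic one are both
$O(\epsilon\cS)$. Combining this with eqns.~(\ref{SOS}) and (\ref{QY}),
\begin{gather}
\Big\langle H-\frac{E_2}2N\Big\rangle\ge\Big(\frac12-C\epsilon\Big)\cS+\cB
+\sum_qj(q)\|\Delta_q\|^2,\\
j(q)=\frac1g-p-\frac r{D_q}+2\hat\rho(q)\re\eta(q)-\hat\rho(q)^2\eta(0).\nonumber
\end{gather}

It remains to bound $j$. By \eqn{J2}, $j(0)=J(0,E_2)=0$. For $L=\infty$,
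differentiating \eqn{J2} and using \eqn{orth} gives $\nabla j(0)=\nabla_qJ=0$.
Hence $\nabla j(0)=O(L^{-4})$ in the box.

On $|q|\le1$, the second derivatives of $j$ differ by $O(\epsilon)$ from those of
$-r/(\delta+q^2/4-E_2)$, and this function is least at $q=0$. Taylor's formula
gives $j(q)\ge-C(\epsilon q^2+L^{-4}|q|)$. For $|q|\ge1$ we have $D_q\ge D_0$, so
$j(q)\ge-\eta(0)$. Every nonzero allowed momentum has $|q|\ge2\pi/L$, and thus
$j(q)\ge-C(\epsilon+L^{-3})\min(q^2,1)$ for all allowed $q$. By \eqn{grad}, for
small $\bv$ and large $L$,
\begin{equation}\label{master}
\Big\langle H-\frac{E_2}2N\Big\rangle\ge\frac14\cS+\cB .
\end{equation}
Together with \eqn{grad}, this proves Theorem 2.

\head{The condensate}
Let $d=A/\sqrt{\Omega M}$ be the normalized annihilation operator of the bound
state, and let $n=N/\Omega$.

\stmt{Theorem 3} {\em Under the conditions of Theorem 2, let $N$ be even and $n$ be
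below a fixed constant. The ground state energy satisfies}
\begin{equation}\label{energy}
0\le\frac{E_N}N-\frac{E_2}2\le\frac n4\,\frac{I_3}{(M-n\varphi_{\max}^2/2)^2},
\end{equation}
{\em where $\varphi_{\max}=\max_k|\varphi(k)|$ in operator norm. Every ground state
satisfies}
\begin{gather}
\frac{\langle d^\dagger d\rangle}{N/2}\ge1-C\,\frac NL,\qquad
\Big|\frac{\langle N_b\rangle}{N/2}-Z\Big|\le C\sqrt n,\label{BEC}\\
\frac1\Omega\re\int dx\,\langle\Delta^\dagger(x)\Delta(x+a)\rangle
\ge\frac n{2M}\big(1-C\sqrt n-Cna^2\big).\label{coh}
\end{gather}

The lower bound in \eqn{energy} is Theorem 2. For the upper bound we use the trial
states $\Psi_\ell=(A^\dagger)^\ell|0\rangle$ with $\ell=N/2$. In Yang's canonical
form~\cite{Yang}, $A=\sum_j\varphi_jS_j+\beta\sqrt\Omega\,b_0$. Here the $S_j$
annihilate disjoint pairs of orthonormal orbitals, $\varphi_j\ge0$, and
$\sum_j\varphi_j^i=\Omega I_i$. Put $n_j=S_j^\dagger S_j$.

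The expectation of $H-E_2N/2$ in $\Psi_\ell$ can only increase if we drop the terms
$-\Delta_q^\dagger\Delta_q/g$ with $q\ne0$, and project $\Delta_0\Psi_\ell$ on the
states without broken pairs. What remains is
\begin{equation}
\hat H=\sum_je_jn_j+D_0b_0^\dagger b_0-\frac1g\hat\Delta^\dagger\hat\Delta,\qquad
\hat\Delta=g\Big(\Omega^{-1/2}\sum_jf_jS_j+\sqrt r\,b_0\Big).
\end{equation}
Here $e_j>0$ is the sum of the expectations of $\xi$ in the two orbitals. The $f_j$
are entries of a unitary matrix, so $|f_j|\le1$. The two body equation gives
$f_j=e_j\varphi_j\ge0$. The relations
$S_j\Psi_\ell=\ell\varphi_j(1-n_j)\Psi_{\ell-1}$ and
$n_j\Psi_\ell=\ell\varphi_jS_j^\dagger\Psi_{\ell-1}$ then yield
\begin{equation}
\hat H\Psi_\ell=\ell(\ell-1)\,\Omega^{-1/2}\hat\Delta^\dagger
\sum_jf_j\varphi_j^2S_j^\dagger\Psi_{\ell-2}.
\end{equation}
All amplitudes in the occupation basis are nonnegative. Amplitude by amplitude,
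$\hat\Delta\Psi_\ell\le\ell\sqrt\Omega\,\Psi_{\ell-1}$ and
$S_j\Psi_{\ell-1}\le(\ell-1)\varphi_j\Psi_{\ell-2}$. Therefore
\begin{equation}
\langle\Psi_\ell,\hat H\Psi_\ell\rangle\le\ell^2(\ell-1)^2\,\Omega I_3\,\|\Psi_{\ell-2}\|^2 .
\end{equation}
Also $A\Psi_\ell=\ell(\Omega M-\sum_j\varphi_j^2n_j)\Psi_{\ell-1}$. As in
Ref.~\cite{Chr}, this gives
$\|\Psi_\ell\|^2\ge\ell(\Omega M-\ell\varphi_{\max}^2)\|\Psi_{\ell-1}\|^2$. Using
this bound twice proves \eqn{energy}.

Now let $\Psi$ be a ground state, so that $\cE=E_N-E_2N/2\le CnN$. By \eqn{master},
$\cS+\cB\le4\cE$, and from here on $\approx$ means equality up to $C\sqrt\cE$. Since
$|\sqrt r/D_q-\beta|\le C\min(|q|,1)$, the bound on $\cB$ and \eqn{grad} give
$b\approx\beta\Delta$. Next, eqns.~(\ref{CAR}), (\ref{Lc}) and (\ref{three}) give
\begin{equation}
\|\psi\|=\sqrt{2I_2}\,\|\Delta\|+O(\sqrt\cE),\qquad
\frac12\sum_\sigma(\varphi\chi)_\sigma^\dagger\psi_\sigma\approx I_2\Delta .
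\end{equation}
As $N=\|\psi\|^2+2\|b\|^2$, it follows that $M\|\Delta\|^2=(N/2)(1+O(\sqrt n))$. This
proves the statement about $N_b$. With \eqn{Lb} for $\Delta$ it also proves
\eqn{coh}.

The integrand of $A$ in \eqn{A} is $\approx M\Delta$, so
$\|d\Psi-\sqrt M\Delta_0\Psi\|\le C\sqrt\cE$. Theorem 2 gives
$\|\Delta\|^2-\|\Delta_0\|^2\le CL^2\cE$. This use of the gap of the box follows the
proof of condensation for elementary bosons by Lieb and Seiringer~\cite{LS}. Thus
$\langle d^\dagger d\rangle\ge(N/2)(1-C\sqrt n-CnL^2)$. Since $nL^2=N/L$ and
$\sqrt n\le N/L$, the proof of Theorem 3 is complete.

\head{Finite width resonance}
We now specialize to the spherical gauge field, $\blam=\lambda\mathbb I$, and quote
two body quantities at $L=\Lambda=\infty$. For $\bv=0$, with $z=E+\lambda^2$, one
has~\cite{Shenoy}
\begin{equation}\label{sph}
J(0,E)=\frac1{4\pi}\Big(\sqrt{-z}-\frac{\lambda^2}{\sqrt{-z}}\Big)
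-\frac1{4\pi\abg}-\frac r{\delta-E}.
\end{equation}
This has a zero below $\min(\delta,-\lambda^2)$ at every magnetic field. Theorems 2
and 3 therefore apply throughout the resonance, including the range with two bound
states.

The rashbon has $E=-2\lambda^2$. For $\abg<0$ this value solves \eqn{sph} at
$B=B_\infty-2\lambda^2$, whatever the width. This field lies $\lambda^2$ below the
apparent Feshbach field of Ref.~\cite{Shenoy}. The open channel amplitude there is
exactly the rashbon wave function. With $\gamma=\abg W$ we have
$\beta^2=1/(4\pi\gamma)$, and differentiating \eqn{sph} gives $I_2=1/(4\pi\lambda)$
and $I_3=1/(8\pi\lambda^3)$. In the limit of large $L$ and $\Lambda$, Theorem 3 then
reads
\begin{equation}
Z=\frac\lambda{\lambda+\gamma},\qquad
0\le\frac{E_N}N+\lambda^2\le\frac{\pi n}{2\lambda}(1-Z)^2\,[1+O(n)] .
\end{equation}
A narrow resonance thus produces a condensate of rashbons dressed by the CCB. The
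dressing is small when $\gamma\gg\lambda$. That spin orbit coupling makes the single
channel description harder to reach was seen in mean field theory in
Ref.~\cite{Cui}.

\head{Broad resonance}
Our constants are uniform as $\beta\to0$, so the results extend to an infinitely
broad resonance, where the condensate consists of pure rashbons. The same state is
reached by increasing $\lambda$ at fixed $\abg$ of either sign, and fixed $W$, $B$,
$N$ and $L$, with $\Lambda\gg\lambda$. In units of $\lambda$, \eqn{sph} gives
$E^0\to-2$ and $\beta\to0$, while $1/D_0$ stays bounded. Hence, for $\bv=0$ and large
$\lambda$,
\begin{equation}
1-\frac{\langle d^\dagger d\rangle}{N/2}\le C\,\frac N{\lambda L},\qquad
Z\to0,\qquad \frac{E_N}{N\lambda^2}\to-1 ,
\end{equation}
with a numerical constant $C$. This proves, in a finite box, the end point of the
crossover predicted in Ref.~\cite{VZS}.

A weak Zeeman field moves the condensate. It can be absorbed by the shift
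$k\to k+\bv/\lambda$, which gives the two body dispersion
$E(q;\bv)=E(q';0)+(q^2-q'^2)/4$ with $q'=q+2\bv/\lambda$. If $m_*$ is the mass of the
bound state at $\bv=0$, the minimum lies at
\begin{equation}
q_0=(m_*-2)\,\frac{\bv}\lambda+O(|\bv|^2).
\end{equation}
This is the finite momentum bound state of Ref.~\cite{Dong}. For the rashbon
$m_*=3(4+\sqrt2)/7>2$~\cite{Rashbon,HeHuang}, so $q_0\ne0$. Theorem 3 shows that the
many body ground state condenses at this momentum. The boundary conditions do not
force this outcome: for $L|q_0|\gg1$ many pair momenta smaller than $|q_0|$ are
allowed, and they carry a fraction at most $CN/L$ of the weight of $\Delta$.

\head{Discussion}
These results answer the many body questions of Ref.~\cite{Shenoy} for the dilute
gas at zero temperature and weak spin potential. The momentum dependence of the
Feshbach field produces neither clusters with lower energy per particle nor a
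fragmented condensate. The gas condenses into the single lowest two body state. A
second bound state does not prevent this, although our constants deteriorate when
the two levels approach each other.

Without a gauge field, Theorem 1 has the same content as the bound of
Ref.~\cite{Goto} at equal populations, and \eqn{energy} improves the remainder in
the energy density from $O(n^{5/3})$ to $O(n^2)$. Ref.~\cite{Goto} is stronger for
unequal populations, and it treats the quadratic form with the cutoff removed. Our
bounds are uniform in $\Lambda$, but we have not constructed the limiting operator.

There are two further limitations. First, complete condensation is proved when $N/L$
is small. This allows boxes up to the healing length $n^{-1/2}$, which hold
arbitrarily many pairs as $n\to0$. In the thermodynamic limit, \eqn{coh} gives
coherence over that length, which far exceeds the spacing $n^{-1/3}$, but it does not
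give long range order. For elementary hard sphere bosons a proof of such order has
recently been announced~\cite{OAI}. Second, the bound $v_0$ on the spin potential is
independent of $N$, $L$ and $\Lambda$, but we have not evaluated it. For stronger
Zeeman or Raman fields we have only Theorem 1, and whether clusters then form is left
open.

\end{document}
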